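# Asymptotic expansion of the expected lifetime sum in the Linial–Meshulam process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiraoka and Shirai showed that the expected weight of the minimum spanning acycle in the $d$-Linial–Meshulam process on $n$ vertices has order $n^{d-1}$, and Hino and Kanazawa found the leading constant. For every $d\ge2$ and every coefficient field, we prove that this expectation has an expansion in integer powers of $1/n$, with $2d$ terms and error $O(n^{-d-1+\varepsilon})$. The second coefficient is explicit. Up to the factor $n^\varepsilon$, the error is the mean time between the arrivals of two consecutive simplices.

## 1. Introduction

Give the edges of the complete graph on $n$ vertices independent weights, uniform on $[0,1]$, and let $L_0$ be the weight of the minimum spanning tree. Frieze [11] proved that $\mathbb E[L_0]\to\zeta(3)$. Cooper, Frieze, Ince, Janson and Spencer [7] found two more terms:
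$$\mathbb E[L_0]=\zeta(3)+\frac{c_1}{n}+\frac{c_2+o(1)}{n^{4/3}},\qquad c_1=0.03849\ldots \tag{1.1}$$
The fractional power comes from the critical window of the Erdős–Rényi graph.

Hiraoka and Shirai [15] introduced the higher dimensional problem. Give the $d$-simplices on $[n]$ independent uniform weights. At time $p$, the $d$-Linial–Meshulam process consists of the complete $(d-1)$-skeleton and the $d$-simplices of weight at most $p$. Let $\beta_k(p)$ be its reduced Betti numbers over a field $\mathbb K$. The lifetime sum of its $(d-1)$-st persistent homology is
$$L_{d-1}=\int_0^1\beta_{d-1}(p)\,dp .$$
In characteristic zero, they identified $L_{d-1}$ with the weight of the minimum spanning acycle and proved that $\mathbb E[L_{d-1}]$ has order $n^{d-1}$.

They also conjectured the value of $\lim n^{1-d}\mathbb E[L_{d-1}]$. Hino and Kanazawa [13] proved this conjecture, building on the phase transition found by Linial and Peled [17]. Limit theorems for the individual weights appear in [10, 20], and laws of large numbers for related persistence diagrams appear in [14, 19]. To our knowledge, no term of $\mathbb E[L_{d-1}]$ beyond the first has been obtained for $d\ge2$.

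Let $t_*\in(0,1)$ solve $(d+1)(1-t)+(1+dt)\log t=0$, and let $c_*=-(1-t_*)^{-d}\log t_*$ be the Linial–Peled threshold. For $c>0$, let $t=t(c)$ be the smallest positive root of $t=e^{-c(1-t)^d}$. Put
$$\lambda=c(1-t)^d,\qquad \xi=ct(1-t)^{d-1},$$
$$h(c)=t+\lambda t-\frac{c}{d+1}\bigl(1-(1-t)^{d+1}\bigr),\qquad \Xi(c)=d\sum_{k\ge3}\Bigl(\frac1k+1-t\Bigr)\xi^k-t\lambda^2 .$$

**Theorem 1.1.** *Let $d\ge2$ and let $\mathbb K$ be any field. There are constants $a_0,\dots,a_{2d-1}$ such that, for every $\varepsilon>0$,*
$$\mathbb E[L_{d-1}]=\sum_{j=0}^{2d-1}a_jn^{d-1-j}+O(n^{-d-1+\varepsilon}).$$
*The first two do not depend on $\mathbb K$:*
$$a_0=\frac1{d!}\Bigl(c_*-\frac{c_*^2}{2(d+1)}+\int_{c_*}^\infty h\,dc\Bigr),\qquad a_1=\frac{d(3-d)}2\,a_0+\frac1{d!}\Bigl(\frac12\int_{c_*}^\infty\Xi\,dc-dc_*\Bigr).$$

Here $a_0$ is the constant of [13]. For $d=2$, numerical integration gives $a_0\approx0.781$ and $a_1\approx-2.23$, and the theorem reads
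$$\mathbb E[L_1]=a_0n+a_1+a_2n^{-1}+a_3n^{-2}+O(n^{-3+\varepsilon}).$$
In contrast with (1.1), no fractional power appears.

The proof splits $\beta_{d-1}$ into a part $\Lambda$, carried by small clusters, and a remainder $Q$. We expand $\mathbb E[\Lambda]$ to all orders, and we locate the disappearance of $Q$ to within $n^\varepsilon$ steps of the process. The main tool for $Q$ is a differential inequality that compares deleting $(d-1)$-simplices with deleting $d$-simplices.

Several ideas are borrowed.

- Stopping sets and frozen variables come from coding theory and sparse random matrices [6, 8].
- Comparing two partial derivatives is in the spirit of Aizenman and Grimmett [1].
- The cone construction adapts [12, 18], and Lemma 2.4 is a quantitative form of a result in [2].
- The expansion combines Barvinok's interpolation [3] with the polynomial method of [5].
- Corrections from short cycles, as in $\Xi$, are familiar in statistical physics [9].

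Section 2 describes the local structure of the complex. Section 3 proves the differential inequality and applies it to $Q$. Section 4 expands the moments of $\Lambda$. Theorem 1.1 is proved in Section 5, and Section 6 says what remains open.

## 2. Frozen Ridges and Small Cycles

### 2.1. Diluted Complex

We call $d$-simplices *faces* and $(d-1)$-simplices *ridges*. Their numbers are $N=\binom n{d+1}$ and $M=\binom nd$. Two ridges lie in at most one common face. For a set $F$ of ridges, $\mathcal E(F)$ is the set of faces whose ridges all lie in $F$.

A set $Y$ of faces is regarded as a complex with complete $(d-1)$-skeleton, and we write $H(Y)=H_{d-1}(Y;\mathbb K)$. A face is *spanned* by $Y$ if its boundary vanishes in $H(Y)$. A *cocycle* is a cochain on the ridges whose coboundary vanishes on $Y$. Faces are adjacent if they share a ridge, and ridges are adjacent if they share a face of $Y$.

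A quantity is *negligible* if it is $O(e^{-n^\delta})$ for some $\delta>0$. An event holds *w.o.p.* if its complement has negligible probability. The positive constants $C$ and $\alpha$ may change from line to line. We fix $0<\eta\le1/100$ and put
$$b=\lceil n^\eta\rceil,\qquad \ell=b^4 .$$

The function
$$\kappa(\lambda)=(d+1)\Bigl(\frac1{1-e^{-\lambda}}-\frac1\lambda\Bigr)$$
is strictly increasing, and the equation for $t_*$ says that $\kappa(-\log t_*)=d$. Since $e^d>d^2+d+1$, we have $\kappa(d)<d$, so $c_*>-\log t_*>d$. As $\lambda(1-e^{-\lambda})^{-d}$ increases on $[d,\infty)$, we get $t(c_*)=t_*$, and $\kappa(\lambda)>d$ for $c>c_*$.

We also have $dc_*e^{1-c_*}<1$. This follows from $c_*>d$ when $d\ge4$, and from $c_*=2.753\ldots$ and $3.907\ldots$ when $d=2$ and $3$. Fix $c_0\in(d,c_*)$ with $dc_0e^{1-c_0}<1$. For $c\ge c_0$, the inequality $e^{-c(1-x)^d}<x$ holds at $x=1/(dc)$. Hence
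$$dct<1. \tag{2.1}$$

We shall need a second parameter. Let $R$ contain each ridge independently with probability $s$. Given $R$, let $Y$ contain each face of $\mathcal E(R)$ independently with probability $p$. Put $c=nps^d$. The case $s=1$ is the Linial–Meshulam complex.

Unless stated otherwise, $s\in[s_0,1]$ and $c\in[c_0,C_0]$, and estimates are uniform in this range. Here $s_0>0$ is arbitrary and $C_0$ is a large constant depending only on $d$.

### 2.2. Frozen Ridges

A set $U$ of ridges is a *stopping set* if no face of $Y$ contains exactly one ridge of $U$. The support of a cocycle is a stopping set.

Call a set $F$ of ridges *rigid* if it contains no nonempty stopping set of $Y\cap\mathcal E(F)$ of size at most $\ell$. A union of rigid sets is rigid. Let $F=F(Y)$ be the largest rigid set, whose elements we call *frozen*, and let $A$ be its complement. The following facts are immediate.

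- $F(Y)$ increases with $Y$, and it is unchanged when faces outside $\mathcal E(F)$ are deleted.
- $A$ is a stopping set, and it contains every stopping set of size at most $\ell$.

The connected components of $A$ are called *clusters*. A cluster is a *tree* if the incidence graph between its ridges and the faces of $Y$ meeting it is a tree. A tree cluster supports a cocycle that is nonzero on any prescribed ridge of it. To construct one, root the tree at that ridge and cancel each face reached by using one of its children.

A face is *tangled at* one of its ridges $\tau$ if two of its other ridges lie in the same cluster, or if one of them lies in a cluster that is not a tree. Fix a tolerance $0<\varepsilon\le1/2$. Given $R$, we call $Y$ *good* if the following hold.

- **(G1)** Each ridge lies in at most $b$ faces of $Y$, and each cluster has at most $b$ ridges.
- **(G2)** Let $0\le i\le j\le4^{d+1}$, and let $\rho_1,\dots,\rho_j$ be distinct $(d-2)$-simplices. The number of vertices $v$ such that $\rho_k\cup v\in R$ for $k\le j$, and $\rho_k\cup v\in F$ for $k\le i$, is $(1\pm\varepsilon)ns^j(1-t)^i$.
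- **(G3)** For each ridge $\tau$, at most $b^4$ faces of $\mathcal E(R)$ are tangled at $\tau$.

**Lemma 2.1.** *The complex $Y$ is good w.o.p. For each ridge $\tau$, the probability that $Y$ is good and $\tau$ lies in a cluster of size at least $k$ is at most $Ce^{-\alpha k}$.*

*Proof.* By Chernoff's bound, all degrees in $Y$ are w.o.p. smaller than any fixed power of $n$. Likewise (G2) holds for $i=0$, with error $o(1)$. We condition on such an $R$. Each ridge of $R$ then lies in at most $D=(1+o(1))ns^d$ faces of $\mathcal E(R)$, and in at least $(1-o(1))D$.

*Step 1: witnesses.* Let $S$ be a stopping set with $|S|\le\sqrt n$, and let $\tau\in R\setminus S$. Start with $U=\{\tau\}$ and process the ridges of $U$ in order of arrival. To process $\tau'$, list the faces of $Y$ that contain $\tau'$ and no other ridge of the current $S\cup U$. For each listed face, add one of its other ridges to $U$.

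A completed run is a *witness for $\tau$ over $S$*. At its end, $S\cup U$ is a stopping set. If $\tau$ lies in a stopping set $U_0$, all choices can be made inside $U_0$.

There are at most $\frac1k\binom{kdD}{k-1}\le(edD)^{k-1}$ possible runs of size $k\le\sqrt n$. Each prescribes $k-1$ present faces and $(1-o(1))kD$ absent faces, none of which meets $S$. The expected number of witnesses of size $k$ is therefore at most
$$\bigl(dce^{1-c}+o(1)\bigr)^k\le\theta^k$$
for a constant $\theta<1$. In particular, w.o.p. no witness over $\emptyset$ has size in $(b,\sqrt n]$.

Let $A_r$ be the union of the stopping sets of size at most $r$. We claim that $A=A_b$ w.o.p. Otherwise the complement of $A_b$ is not rigid, and some nonempty $U$ with $|U|\le\ell$ shows this. For each face of $Y$ that meets both $U$ and $A_b$, add to $U$ a stopping set of size at most $b$ that meets this face. The result is a stopping set of size at most $\ell+\ell b^2\le\sqrt n$. Every ridge of $U$ thus has a witness of size at most $b$, a contradiction.

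*Step 2: proof of (G2).* Fix $\varepsilon'>0$ and a $(d-2)$-simplex $\rho$. Suppose that $\rho\cup v\in A\setminus A_r$ for at least $\varepsilon'n$ vertices $v$. Choose $b$ such ridges successively, each with a witness of size at most $b$ over the union $S$ of the earlier witnesses.

At each stage at least $\varepsilon'n/2$ of the candidates are at distance greater than $r+1$ from $S$. Their witnesses have size greater than $r$, since otherwise they would be stopping sets by themselves. This gives at least $(\varepsilon'n/2)^b$ sequences, whereas the expected number of such sequences is at most $(n\theta^r/(1-\theta))^b$. For a large fixed $r$, our supposition therefore has negligible probability.

Membership in $A_r$ is determined by a neighborhood of bounded radius. Sample $b$ vertices $v$ uniformly from those counted in (G2) for $i=0$, and expose the neighborhoods of the ridges $\rho_k\cup v$, one $v$ at a time. W.o.p. only $o(\sqrt n)$ ridges are exposed. Each new group of neighborhoods can therefore be coupled, with error $o(1)$, to independent hypertrees in which every ridge has $\mathrm{Poisson}(c)$ child faces.

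Let $t_r$ be the probability that the root of such a hypertree lies in a stopping set of size at most $r$. By Azuma's inequality, the proportion of $v$ whose first $i$ ridges avoid $A_r$ is w.o.p. $(1-t_r)^i\pm\varepsilon'$. The branching recursion gives $t_r\uparrow t$, uniformly in $c$ by Dini's theorem. This proves (G2).

*Step 3: clusters.* The event $F(Y)=F$ says that $F$ is rigid and that no larger set is rigid. The first condition involves only $\mathcal E(F)$. The second is decreasing in $Y$ and excludes all faces with exactly one ridge in $A$. By Harris's inequality, given $F(Y)=F$, the faces meeting $A$ are dominated by an independent $p$-sample of the faces of $\mathcal E(R)$ with at least two ridges in $A$.

When (G2) holds, exploring a ridge in this sample produces on average at most $dct+O(\varepsilon)$ new ridges of $A$. This is less than $1$ by (2.1), since we may assume that $\varepsilon$ is small. Comparison with a subcritical branching process gives the exponential tail and (G1).

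For (G3), fix $\tau$ and sample $b$ uniform vertices $v$. For each in turn, explore in the dominating sample the clusters of the ridges of $\tau\cup v$ other than $\tau$, stopping if a cluster exceeds size $b$. A tangle requires that a starting ridge was seen at an earlier stage, or that a newly found face contains a second ridge already seen. Only $O(b^2)$ ridges are ever seen, so this has conditional probability $O(b^3/n)$ at each stage.

If more than $b^4$ faces are tangled at $\tau$, all stages produce tangles with probability at least $(b^4/n)^b$. Thus (G3) fails with probability at most $(C/b)^b$, up to a negligible term. ∎

Deleting a prescribed set of $O(n)$ faces multiplies the probability of any event by at most a constant. Hence Lemma 2.1 holds simultaneously for all complexes obtained from $Y$ by deleting the faces at one ridge, one further face, or both.

### 2.3. Cones

Call a set $F$ of ridges *$\theta$-regular* if any $j\le4^{d+1}$ distinct $(d-2)$-simplices $\rho_k$ admit between $\theta^jn/2$ and $2\theta^jn$ vertices $v$ with all $\rho_k\cup v\in F$. For good $Y$, the set $R$ is $s$-regular and $F(Y)$ is $s(1-t)$-regular.

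**Lemma 2.2.** *Let $F$ be $\theta$-regular, let $n$ be large in terms of $\theta$, and let $\mathcal D\subset\mathcal E(F)$.*

*(a) Every $(d-2)$-dimensional boundary is the boundary of a chain on $F$.*

*(b) There is $D\subset F$ with $|D|\le C_d|\mathcal D|/(n\theta^d)$ such that every cycle on $F\setminus D$ bounds a chain on $\mathcal E(F)\setminus\mathcal D$. The constant $C_d$ depends only on $d$.*

*(c) At least $\alpha n^{-d}|\mathcal D|\,|\mathcal E(F)\setminus\mathcal D|$ pairs in $(\mathcal E(F)\setminus\mathcal D)\times\mathcal D$ are adjacent, where $\alpha$ depends on $d$ and $\theta$.*

*Proof.* Choose a uniform vertex $v$. For each $(d-2)$-simplex $\rho\not\ni v$, choose $w_\rho$ uniformly among the vertices for which $\gamma(\rho)=w_\rho*\partial(v*\rho)$ is a chain on $F$. Put $\gamma(\rho)=0$ if $v\in\rho$. Then $\partial\gamma(\rho)=\partial(v*\rho)$, which proves (a).

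For $\tau\in F$, the chain $z_\tau=\tau-\gamma(\partial\tau)$ is a cycle on $F$. Every cycle $z$ on $F$ equals $\sum_\tau z(\tau)z_\tau$. Choose $x_\tau$ uniformly among the vertices whose cone over $\tau$ and over the ridges of the chains $\gamma(\rho)$, $\rho\subset\tau$, lies in $\mathcal E(F)$. This cone fills $z_\tau$. Let $D$ consist of those $\tau$ whose cone contains a face of $\mathcal D$.

It suffices to show that a given face $\sigma$ is used by at most $C_d/(n\theta^d)$ cones on average. Suppose first that the $2d+2$ vertices of $\tau,v,(w_\rho),x_\tau$ are distinct. They then carry a copy in $F$ of a fixed pattern with, say, $g$ ridges. Given $\tau$, each copy is chosen with probability at most $C\theta^{1-g}n^{-d-2}$. Adding vertices one at a time shows that at most $C\theta^{g-d-1}n^{d+1}$ copies use $\sigma$. Both constants depend only on $d$, and the product is the required bound.

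A coincidence among the vertices removes one free vertex, so these cases contribute $O_\theta(n^{-2})$. This proves (b).

For (c), take $\sigma\in\mathcal D$ and $\sigma'\in\mathcal E(F)\setminus\mathcal D$. There are at least $\alpha n^{d+1}$ faces $\sigma''$, disjoint from both, such that all ridges inside $\sigma\cup\sigma''$ or $\sigma'\cup\sigma''$ lie in $F$. Exchanging one vertex at a time gives a path in $\mathcal E(F)$ from $\sigma$ through $\sigma''$ to $\sigma'$. It contains an adjacent pair of the required kind. Each pair arises from $O(n^{2d+1})$ triples. ∎

Let $\mathcal Q(Y)\subset H(Y)$ consist of the classes of cycles on $F(Y)$. Define
$$Q=\dim\mathcal Q(Y),\qquad \Lambda=\dim\{\text{cocycles supported in }A\},\qquad X=\beta_d-Q .$$
Suppose that $Y$ is good. By Lemma 2.2(a), $H(Y)/\mathcal Q(Y)$ is the quotient of $\mathbb K^A$ by the restricted boundaries of the faces of $Y$. It is therefore a direct sum over the clusters, of total dimension $\Lambda$. With the Euler–Poincaré formula, this gives
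$$\beta_{d-1}=\Lambda+Q,\qquad X=|Y|-\binom{n-1}d+\Lambda . \tag{2.2}$$

**Lemma 2.3.** *If $C_0$ is large in terms of $d$ alone, then for all $c\ge C_0$, w.o.p. $H^{d-1}(Y)$ is generated by cocycles supported on at most $b$ ridges. In particular, $Q=0$ w.o.p.*

*Proof.* Ridges outside $R$ are isolated, so we work with cochains on $R$. Call a nonzero cocycle $f$ *minimal* if its support $U$ has the smallest size in its class modulo coboundaries and strictly contains the support of no nonzero cocycle. By induction on the size of the support, minimal cocycles and coboundaries generate all cocycles.

Let $f$ be minimal, with $|U|=k\ge2$. Apply Lemma 2.2(b) to $R$, with $\mathcal D$ the support of the coboundary of $f$ in $\mathcal E(R)$. Then $f$ annihilates all cycles on $R\setminus D$, so it agrees there with a coboundary. Hence $|\mathcal D|\ge kns^d/C_d$.

Some $k-1$ faces of $Y$ determine $f$ on $U$ up to a scalar. They form a connected set $J$ covering $U$. There are at most $N(Cns^d)^{k-2}2^{(d+1)k}$ possible pairs $(U,J)$. For each, the faces of $J$ must be present and those of $\mathcal D$ absent. The expected number of minimal supports of size $k$ is thus at most $N(Cce^{-c/C_d})^k$, where $C$ depends only on $d$.

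For large $C_0$, the sum over $k>b$ is negligible. The remaining supports are stopping sets of size at most $b$, so they lie in $A$. ∎

### 2.4. Small Cycles

A *core* is a nonempty connected set of faces that covers each of its ridges at least twice. Every *circuit*, meaning the support of a minimal $d$-cycle, is a core. Each vertex of a core lies in at least $d+1$ of its faces. Hence a union of cores has at least as many faces as vertices.

**Lemma 2.4.** *Let $s\ge1/2$ and $c\le C_0$. There is $\delta>0$ with the following properties, where a circuit is called large if it has more than $\delta n^d$ faces.*

*(a) For every $K$ there is $m_0$ such that, with probability $1-O(n^{-K})$, no core in $Y$ has size in $(m_0,\delta n^d]$.*

*(b) Insert the faces of $Y$ in random order. W.o.p., whenever a large circuit is present, the next $k\ge b$ faces raise $\beta_d$ by at least $\alpha k$.*

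*(c) W.o.p., if $\beta_d(Y)\ge2b^2$, then $Y$ spans at least $\alpha n^{d+1}$ faces of $\mathcal E(R)$.*

*Proof.* The adjacency graph of a core with $m$ faces has minimum degree at least $3$. By Kleitman and West [16], such a connected graph has a spanning tree with at least $m/4$ leaves.

For each face, designate one neighbor through each ridge. Select every leaf with probability $1/2$, and retain the selected leaves with no selected designated neighbor. This shows that there is a set $G$ of $g=\lceil2^{-d-4}m\rceil$ faces whose removal leaves the core connected and all its ridges covered.

The remaining faces can be chosen in at most $N(Cn)^{m-g-1}$ ways. By the Kruskal–Katona theorem, their ridges contain the boundaries of $O(m^{1+1/d})$ faces. So $G$ can be chosen in at most $(Cm^{1/d})^g$ ways. For small $\delta$ and $m\le\delta n^d$, the expected number of cores of size $m$ is therefore at most
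$$n^dC^m(m/n^d)^{g/d}\le n^d\,2^{-m}(m/n^d)^{\alpha m}.$$
This proves (a). It also shows that w.o.p. no core has size in $(b,\delta n^d]$.

For (b), delete faces in reverse order. While a large circuit is present, each deletion lowers $\beta_d$ with conditional probability at least $\delta n^d/|Y|$. This is w.o.p. bounded below, so Azuma's inequality applies.

For (c), note that the expected number of cores of size at most $b$ is $O(1)$. Thus w.o.p. at most $b$ of them are pairwise disjoint. A subcomplex without a large circuit then has $\beta_d\le b^2$.

If $\beta_d(Y)\ge2b^2$, a large circuit was therefore present before the last $b$ insertions. By (b), a fixed positive proportion of these insertions raised $\beta_d$. While only a sufficiently small proportion of $\mathcal E(R)$ is spanned, this has probability at most $e^{-\alpha b}$. ∎

## 3. Differential Inequality

### 3.1. Adding a Star

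For a set $J$ of faces, let $\langle J\rangle$ be the span of their boundaries in homology.

**Lemma 3.1.** *Let $Y_0$ be good, and let $J$ be a set of at most $2b$ new faces. Then*
$$Q(Y_0)-Q(Y_0\cup J)=\dim\bigl(\mathcal Q(Y_0)\cap\langle J\rangle\bigr). \tag{3.1}$$
*Moreover, $X(Y_0\cup J)-X(Y_0)$ is the nullity of the family of boundaries of $J$ in $H(Y_0)/\mathcal Q(Y_0)$. In particular, it lies in $[0,|J|]$.*

*Proof.* Starting from $F(Y_0)$, repeatedly add a ridge that is the only missing ridge of a face of $Y_0\cup J$. The resulting set $F_1$ is rigid. Its complement is a stopping set whose components have size $O(b^2)\le\ell$. Hence $F_1=F(Y_0\cup J)$.

Eliminating the added ridges in reverse order shows that $\mathcal Q(Y_0\cup J)$ is the image of $\mathcal Q(Y_0)$. This gives (3.1). The second statement follows because $\beta_d$ increases by $|J|-\dim\langle J\rangle$. ∎

For $\tau\in R$, let $P_\tau$ be the set of faces of $Y$ containing $\tau$, and put $Y^\tau=Y\setminus P_\tau$. Let $\Gamma_\tau$ be the set of faces containing $\tau$ whose other ridges lie in $F(Y^\tau)$. Given a good $Y^\tau$, the set $P_0=P_\tau\cap\Gamma_\tau$ is a $p$-sample of $\Gamma_\tau$, and $p|\Gamma_\tau|=(1\pm\varepsilon)\lambda$. Write $K=|P_0|$.

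Call $P_\tau$ *plain* if the unfrozen ridges other than $\tau$ of its faces lie in pairwise distinct tree clusters of $Y^\tau$. Given a good $Y^\tau$, (G1) and (G3) show that $P_\tau$ is plain with probability $1-O(b^4/n)$.

A combination of boundaries from $P_0$ lies in $\mathcal Q(Y^\tau)$ exactly when its coefficient at $\tau$ vanishes. If $P_\tau$ is plain, the cocycles on the tree clusters show that no combination involving $P_\tau\setminus P_0$ lies in $\mathcal Q(Y^\tau)$. With ranks taken in $H(Y^\tau)$, Lemma 3.1 gives
$$Q(Y^\tau)-Q(Y)=(\operatorname{rk}P_0-1)_+,\qquad X(Y)-X(Y^\tau)=(K-1)_+ \tag{3.2}$$
for plain $P_\tau$. The same formulas apply to its subsets. Without plainness, the first formula holds with $\ge$.

**Lemma 3.2.** *Let $P_0$ be a $p$-sample of $m$ nonzero vectors, where $m$ is large and $mp$ lies in a fixed compact subset of $(0,\infty)$. Put $K=|P_0|$ and*
$$W_1=(\operatorname{rk}P_0-1)_+,\qquad W_2=\sum_{\sigma\in P_0}\bigl(W_1(P_0)-W_1(P_0\setminus\sigma)\bigr).$$
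*Let $W_3$ count the ordered pairs $(\sigma_1,\sigma_2)$ in $P_0$ such that $P_0\setminus\{\sigma_1,\sigma_2\}$ spans $\sigma_1$ but not $\sigma_2$. For every $\varepsilon'>0$ there is $\gamma'>0$ such that*
$$\mathbb EW_1\ge\frac{\mathbb E(K-1)_+}{\mathbb E[K;K\ge2]}\,\mathbb EW_2+\gamma'\bigl(\mathbb EW_3-\varepsilon'\mathbb EW_2\bigr)_+ .$$

*Proof.* Order the vectors randomly, and let $u_k$ be the probability that the $(k+1)$-st is outside the span of the first $k$. This sequence is nonincreasing. For $1\le k<m$, put $q_k=(k+1)\mathbb P(K=k+1)$ and $r_k=\mathbb P(K>k)/q_k$. Then
$$\mathbb EW_1=\sum_kq_kr_ku_k,\qquad \mathbb EW_2=\sum_kq_ku_k .$$
By log-concavity of the binomial law, $(k+1)r_k$ is nonincreasing. It is also at least $1$, so $r_1-r_k\ge1/6$ for $k\ge2$. Consequently
$$\mathbb E[K;K\ge2]\,\mathbb EW_1-\mathbb E(K-1)_+\,\mathbb EW_2=\sum_{j<k}q_jq_k(r_j-r_k)(u_j-u_k)\ge\frac{q_1}6\sum_kq_k(u_1-u_k).$$

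For a pair counted by $W_3$, the vector $\sigma_1$ is not a multiple of $\sigma_2$, but it is spanned by $P_0\setminus\sigma_1$. Hence, for every $k_0$,
$$\mathbb EW_3\le\sum_kkq_k(u_1-u_k)\le k_0\sum_kq_k(u_1-u_k)+\frac{\mathbb EW_2}{q_1}\sum_{k>k_0}kq_k .$$
Choose $k_0$ so that the last term is at most $\varepsilon'\mathbb EW_2$. ∎

### 3.2. Comparison of Derivatives

Let $\omega(Y)=\phi(X(Y))$, where either $\phi\equiv1$ or
$$\phi(x)=\bigl(1+e^{-(x-b^4)/b^3}\bigr)^{-1}. \tag{3.3}$$
In both cases $0\le\phi'\le\phi/b^3$ and $|\phi''|\le\phi'/b^3$. By Lemma 3.1, adding at most $2b$ faces to a good complex changes $\omega$ by a factor $1+o(1)$.

Let $\mathcal D(Y)$ be the set of faces of $\mathcal E(F(Y))$ not spanned by $Y$. Define
$$\mathcal A=\mathbb E\sum_{\tau\in R}\omega(Y)\bigl(Q(Y^\tau)-Q(Y)\bigr),\qquad \mathcal B=\mathbb E\sum_{\sigma\in Y}\omega(Y)\bigl(Q(Y\setminus\sigma)-Q(Y)\bigr),$$
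$$\mathcal M=p\,\mathbb E\bigl[\omega(Y)|\mathcal D(Y)|\bigr].$$
In the rest of this section, all estimates hold up to negligible additive terms. The quantity $\mathcal M$ may be very small, so stars that are not plain must be bounded relative to $\mathcal M$.

**Lemma 3.3.** *We have*
$$\mathbb E\sum_{\tau\in R}\omega(Y)\,\mathbf 1\{P_\tau\text{ is not plain and }Q(Y^\tau)>Q(Y)\}\le n^{-1/2}\mathcal M .$$

*Proof.* Suppose that the event occurs at $\tau$, and write $F=F(Y^\tau)$. Let $G$ consist of $P_\tau$ and the faces of $Y^\tau$ that meet a cluster met by $P_\tau$. If all these clusters are trees, put $J=P_\tau$. Otherwise put $J=P_\tau\cup\{\sigma^*\}$, where $\sigma^*$ lies on a cycle in the incidence graph of one of them.

We may assume that $Y'=Y\setminus J$ is good, and we have $F(Y')=F$. Lemma 2.2(b), applied to $\mathcal D(Y')$, gives a set $D(Y')$ of at most $C|\mathcal D(Y')|/n$ ridges.

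By (3.1), some chain on $Y$ has a boundary that is supported in $F$ and nonzero in $H(Y^\tau)$. Its restriction to $G$ has the same properties, because the other faces belong to $Y^\tau$ and share no unfrozen ridge with $G$. This boundary is also nonzero in $H(Y')$. Hence a face of $G$ contains a ridge $\tau_0\in D(Y')$.

From now on, clusters are those of $Y'$. Let $S_0$ consist of $\tau_0$ and the clusters adjacent to it. For a sequence $\sigma_1,\sigma_2,\dots$, let $S_i$ be the union of $S_{i-1}$ and the clusters met by $\sigma_i$. We claim that there is a sequence of at most three distinct faces of $J$ such that:

- each $\sigma_i$ meets $S_{i-1}$;
- some $\sigma_i$ has two ridges in $S_{i-1}$, or two ridges in one cluster;
- the sequence contains a face of $P_\tau$, and it contains $\sigma^*$ if that face is defined.

Indeed, some $\sigma_1\in J$ meets $S_0$. If $J=P_\tau$, follow $\sigma_1$ by the one or two faces that violate plainness. Otherwise $\sigma^*$ has two ridges in one cluster and shares a cluster with some $\sigma\in P_\tau$, and we take $\sigma_1,\sigma,\sigma^*$. In both cases we omit repetitions.

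Now fix $Y'$ and $\tau_0$, and sum the weight $(p/(1-p))^{|J|}$ over all possible $(\tau,J)$. Since $|S_i|=O(b^2)$, each $\sigma_i$ has $O(nb^2)$ choices. By (G3), the face in the second condition has only $O(b^6)$ choices. There are $O(1)$ choices for $\tau$. The remaining faces of $J$ contain $\tau$ and contribute a factor at most $(1-p)^{-n}=O(1)$.

The total is $O(b^{10}/n)$. Summing over $\tau_0$ and $Y'$ bounds the expectation by $O(b^{10}/n)\mathcal M$. ∎

**Proposition 3.4.** *(a) For every fixed $\varepsilon_1>0$, we have $\mathcal A\ge(\kappa(\lambda)-\varepsilon_1)\mathcal B$.*

*(b) There is $\gamma>0$ such that $\mathcal A\ge(\kappa(\lambda)+\gamma)\mathcal B$ whenever $s\ge1/2$ and $\phi$ is given by (3.3).*

*Proof.* Given $Y^\tau$, apply Lemma 3.2 to the boundaries of the faces of $\Gamma_\tau$ in $H(Y^\tau)$. They are nonzero because $\tau$ is isolated in $Y^\tau$. Put $\mathcal W_i=\mathbb E\sum_\tau\omega(Y^\tau)W_i$. We have $\mathcal A\ge(1-o(1))\mathcal W_1$.

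Next,
$$(d+1)\mathcal B=\mathbb E\sum_\tau\omega(Y)\sum_{\sigma\in P_\tau}\bigl(Q(Y\setminus\sigma)-Q(Y)\bigr).$$
The inner sum equals $W_2$ when $P_\tau$ is plain. In general, it and $W_2$ are at most $b$, and both vanish unless $Q(Y^\tau)>Q(Y)$. Lemma 3.3 therefore gives
$$(d+1)\mathcal B=(1+o(1))\mathcal W_2+o(\mathcal M).$$
Adding a face of $\mathcal D(Y)$ lowers $Q$, so $\mathcal B\ge(1-o(1))\mathcal M$. Conversely, a face $\sigma$ counted by $W_2$ in a plain star belongs to $\mathcal D(Y\setminus\sigma)$, because another face of $P_0$ freezes $\tau$. Hence
$$\mathcal W_2=(1+o(1))(d+1)\mathcal B=(1+o(1))(d+1)\mathcal M .$$
The ratio in Lemma 3.2 is $\kappa(\lambda)/(d+1)+O(\varepsilon)+o(1)$. Taking the tolerance $\varepsilon$ small proves (a).

In case (b), $\omega$ is negligible unless $X\ge2b^2$. Then $\beta_d\ge2b^2$, and $Y$ spans at least $\alpha n^{d+1}$ faces by Lemma 2.4(c). A spanned face outside $\mathcal E(F)$ is tangled at one of its ridges, so there are at most $Mb^4$ of these.

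By Lemma 2.2(c), there are therefore at least $\alpha n|\mathcal D(Y)|$ adjacent pairs $(\sigma_1,\sigma_2)$ with $\sigma_1$ spanned and $\sigma_2\in\mathcal D(Y)$. We may require $\sigma_1\notin Y$, since this discards only $O(b|\mathcal D(Y)|)$ pairs.

Add both faces to $Y$, which multiplies its probability by $(p/(1-p))^2$, and let $\tau$ be their common ridge. Deleting the enlarged star at $\tau$ strictly raises $Q$. If that star is plain, then $\sigma_2\in P_0$ by (3.2), and any relation spanning $\sigma_1$ involves only $P_0$. The pair is then counted by $W_3$. By Lemma 3.3, the other stars contribute at most $b^2n^{-1/2}\mathcal M$.

Thus $\mathcal W_3\ge\alpha\mathcal W_2$, with $\alpha$ independent of the tolerance. Use Lemma 3.2 with $\varepsilon'=\alpha/2$, and then take $\varepsilon$ small. ∎

### 3.3. Vanishing of the Remainder

**Proposition 3.5.** *(a) For each fixed $c'>c_*$, we have $Q=0$ w.o.p. when $c\in[c',C_0]$ and $s\ge1/2$.*

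*(b) There is a fixed interval around $c_*$ on which, for $s=1$, w.o.p. $X\ge b^4$ implies $Q=0$.*

*Proof.* Along a curve on which $ps^\nu$ is constant, Russo's formula gives, for any function $\Phi$ of $Y$,
$$\frac{d\,\mathbb E\Phi}{d\log s}=\mathbb E\sum_{\tau\in R}\Bigl(\Phi(Y)-\Phi(Y^\tau)-\frac\nu{d+1}\sum_{\sigma\in P_\tau}\bigl(\Phi(Y)-\Phi(Y\setminus\sigma)\bigr)\Bigr). \tag{3.4}$$
On this curve, $c$ is proportional to $s^{d-\nu}$.

For (a), choose $d<\nu<\kappa(\lambda(c'))$, $\Phi=Q$ and $\phi\equiv1$. The derivative is $-\mathcal A+\nu\mathcal B$, which is nonpositive for $c\ge c'$ by Proposition 3.4(a). Following the curve backwards, we reach $c=C_0$ at a value of $s$ bounded away from zero. There $\mathbb EQ$ is negligible by Lemma 2.3. Hence it is negligible at the given point.

For (b), take $\Phi=Q\phi(X)$ with $\phi$ as in (3.3), and $\nu=d+\gamma/2$. We restrict to $s\ge1/2$ and to $c$ so close to $c_*$ that $|\kappa(\lambda)-d|\le\gamma/4$. For $Y'=Y^\tau$ or $Y'=Y\setminus\sigma$, write
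$$\Phi(Y)-\Phi(Y')=-\omega(Y)\bigl(Q(Y')-Q(Y)\bigr)+Q(Y')\bigl(\omega(Y)-\omega(Y')\bigr).$$
The first terms contribute $-\mathcal A+\nu\mathcal B$ to (3.4).

In the second terms, replace $Q(Y\setminus\sigma)$ by $Q(Y^\tau)$. This costs $O(b^{-2})\mathcal A$, since
$$0\le Q(Y^\tau)-Q(Y\setminus\sigma)\le Q(Y^\tau)-Q(Y)$$
and $\phi'\le\phi/b^3$. By (3.2), the conditional expectation of the second terms at $\tau$, given a good $Y^\tau$, is then at most
$$Q(Y^\tau)\,\phi'(X(Y^\tau))\Bigl(\mathbb E(K-1)_+-\frac\nu{d+1}\mathbb E[K;K\ge2]+o(1)\Bigr).$$
This is nonpositive for small tolerance, since $\nu\ge\kappa(\lambda)+\gamma/4$. The derivative is thus at most $-(1-o(1))\mathcal A+\nu\mathcal B$, which is nonpositive by Proposition 3.4(b).

Start at $s=1$ with $c$ sufficiently close to $c_*$, and follow the curve backwards. We reach a fixed $c'>c_*$ without leaving the permitted region. There $\mathbb E\Phi$ is negligible by (a), so it is negligible at $s=1$. Finally, $\phi(X)\ge1/2$ when $X\ge b^4$. ∎

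## 4. Expansion of the Cluster Term

From now on $s=1$ and $p=c/n$. Call $u(n,c)$ *expandable* on an interval if there are smooth functions $u_j(c)$ such that, for every $J$, the difference $u-\sum_{j<J}u_jn^{-j}$ and each of its $c$-derivatives are uniformly $O(n^{-J})$. Put
$$h_1(c)=-dc\,h'(c)+\tfrac12\Xi(c).$$

**Proposition 4.1.** *(a) The functions $\mathbb E\Lambda/M$, $\operatorname{Var}X/M$ and $\mathbb E(X-\mathbb EX)^3/M$ are expandable on $[c_0,C_0]$. The sequence $M^{-1}\int_{C_0}^n\mathbb E\beta_{d-1}\,dc$ has an expansion to all orders in $1/n$.*

*(b) The first two coefficients of $\mathbb E\Lambda/M$ are $h$ and $h_1$. Those of the integral are $\int_{C_0}^\infty h\,dc$ and $\int_{C_0}^\infty h_1\,dc$.*

### 4.1. Interpolation

**Lemma 4.2.** *Let $I$ be a compact interval, let $0<\theta<1$, and let $\beta\ge5$. For $i\ge1$, let $f_i(x,c)$ be analytic and bounded by $e^{Ci}$ for $|x|\le1/(Ci^5)$ and $c$ in a fixed open disc containing $I$. Suppose that $|f_i(1/n,c)|\le C\theta^i$ for $c\in I$ and $n\ge Ci^\beta$.*

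*Then, for small $\delta>0$, the sum $\sum_{i\le n^\delta}f_i(1/n,c)$ is expandable on $I$. Its $j$-th coefficient is $\sum_i[x^j]f_i$, whose terms are bounded by $i^{O(1)}\theta^i$.*

*Proof.* Truncate the Taylor series of $f_i$ at degree $O(i)$ in each variable. On a smaller polydisc, the error and any fixed derivative of it are at most $i^{O(1)}\theta^i$, and the error itself is $O(\theta^i)$.

Markov's inequality bounds the derivative of a polynomial of degree $D$ on an interval of length $L$ by $2D^2/L$ times its maximum. Take $n_i=\lceil C'i^\beta\rceil$ with $C'$ large. The points $1/n$ with $n\ge n_i$ have gaps at most $n_i^{-2}$ in $[0,1/n_i]$. The truncated polynomial is therefore $O(\theta^i)$ on all of $[0,1/n_i]\times I$.

Repeated use of Markov's inequality bounds each partial derivative of $f_i$ there by $i^{O(1)}\theta^i$. Now apply Taylor's formula in $x$ and sum over $i$. ∎

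*Proof of Proposition 4.1(a).* For a set $B$ of ridges, let $\operatorname{nul}(B)$ be the dimension of the space of cocycles supported in $B$. Define
$$m(B)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\operatorname{nul}(B'),\qquad \Lambda_k=\sum_{|B|=k}m(B).$$
We have $|m(B)|\le|B|2^{|B|}$. Also $m(B)=0$ unless $B$ is a connected stopping set. Indeed, $\operatorname{nul}$ is additive over components, and it is unaffected by a ridge that is alone in some face.

*Step 1: analytic continuation.* Put
$$V(z)=|Y|+\sum_{U\text{ cluster}}\ \sum_{B\subset U}m(B)z^{|B|},$$
so that $V(1)=|Y|+\Lambda$. The inner sum equals $\sum_{B\subset U}\operatorname{nul}(B)z^{|B|}(1-z)^{|U\setminus B|}$, which has modulus at most $|U|(|z|+|1-z|)^{|U|}$.

Fix $q\le3$. By Lemma 2.1 and Jensen's inequality, $\mathbb E[(V(z)/M)^q;\ Y\text{ good}]$ is uniformly bounded on a fixed ellipse $|z|+|1-z|<1+\alpha$. For $k\le\ell$, its $k$-th Taylor coefficient differs from
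$$g_k=M^{-q}\,[z^k]\ \mathbb E\Bigl(|Y|+\sum_j\Lambda_jz^j\Bigr)^q$$
by at most $n^{C(k+1)}\mathbb P(Y\text{ not good})$.

Map the unit disc conformally onto the ellipse by $\psi$, with $\psi(0)=0$ and $\psi(\theta)=1$, where $0<\theta<1$. Put
$$f_i=\theta^i\,[w^i]\sum_kg_k\psi(w)^k .$$
This is a combination of $g_0,\dots,g_i$ with coefficients at most $C^i$. For some $\delta>0$, Cauchy's estimate gives $|f_i|\le C\theta^i$ for $i\le n^\delta$. Moreover, $\sum_{i\le n^\delta}f_i$ equals $\mathbb E(V(1)/M)^q$ up to a negligible error. The term $f_0$ is a polynomial in $c$ and a rational function of $1/n$.

*Step 2: dependence on $n$.* Expand $g_k$ over tuples of $q$ objects. Each object is a marked face of $Y$ or a connected stopping set $B_i$, and $\sum|B_i|=k$. Record also all faces of $Y$ meeting $B=\bigcup B_i$. An isomorphism type with $v$ vertices and $e$ faces contributes a constant multiple of
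$$M^{-q}\,n(n-1)\cdots(n-v+1)\,p^e(1-p)^{|B|n-o}. \tag{4.1}$$
Here $v=O(k)$, the integers $e$ and $o$ are $O(k^2)$, and $v\le qd+e$ by connectivity.

With $x=1/n$, expression (4.1) is $c^ex^{qd+e-v}$ times a factor that extends analytically to $|x|\le1/n_k$, where $n_k=\lceil Ck^5\rceil$. For $|c|\le2C_0$, its modulus is at most $e^{Ck}$ times its value at $n=n_k$, $c=2C_0$.

At these real parameters, the sum of the absolute values of all contributions is at most $e^{Ck}$. To see this, cover each $B_i$ with more than one ridge by a connected set of fewer than $|B_i|$ faces. Together with the marked faces, these form at most $q$ components. The expected number of such covers is $n_k^{O(1)}C^k$, and each carries $n_k^{O(1)}C^k$ tuples.

Lemma 4.2 now expands $\mathbb E(V(1)/M)^q$ to all orders. This moment is a polynomial in $p$ with polynomially bounded derivatives. Interpolating between the remainder and its higher derivatives shows that the expansion can be differentiated in $c$. The same applies to the moments of $X$, by (2.2).

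The bound on the terms in Lemma 4.2 gives one more fact:

(∗) The series $\sum_k([x^j]g_k)z^k$ continues analytically to the ellipse, and its value at $z=1$ is the $j$-th coefficient of the expansion.

*Step 3: cumulants.* We have shown that $M^{-q}$ times the $q$-th cumulant of $X$ is expandable. It remains to show, for $q=2,3$, that its coefficients of order less than $d(q-1)$ vanish. By (∗), it suffices to do this for the joint cumulants of $|Y|,\Lambda_1,\Lambda_2,\dots$. By (4.1), we may work with one power of $c$ at a time.

Each of these variables is a multilinear polynomial in the face indicators. Its nonconstant monomials are connected sets of faces, with coefficients bounded in terms of their degree. A joint cumulant of monomials vanishes unless their union $G$ is connected, and it is divisible by $p^{|G|}$. There are $O(Mn^e)$ connected sets of $e$ faces. So each coefficient in $c$ of a joint cumulant is $O(M)$, as required.

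*Step 4: large $c$.* For $k\le n/4$, at least $kn/2$ faces meet a given set of $k$ ridges exactly once. Counting connected covers gives
$$M^{-1}\mathbb E\sum_{|B|=k}|m(B)|\le k2^k(Cc)^{k-1}e^{-ck/2}. \tag{4.2}$$
The same bound holds for $M^{-1}$ times the expected number of connected stopping sets of size $k$. For $c\ge C_0$, w.o.p. none has size in $(b,2b]$. The cocycles supported in the union of the stopping sets of size at most $b$ then form a space of dimension $\sum_{k\le b}\Lambda_k$.

They generate $H^{d-1}$ by Lemma 2.3. None is a nonzero coboundary, by Lemma 2.2(a) applied at time $C_0$. Hence $\beta_{d-1}=\sum_{k\le b}\Lambda_k$ w.o.p.

Apply Lemma 4.2 to $f_k=M^{-1}\int_{C_0}^n\mathbb E\Lambda_k\,dc$. For large $C_0$, (4.2) bounds this by $2^{-k}$, even with absolute values inside. Integration by parts gives
$$\int_{C_0}^nc^e(1-c/n)^{kn-o}dc=\sum_{i=0}^e\frac{e!\,C_0^{e-i}}{(e-i)!}\,\frac{(1-C_0x)^{k/x-o+i+1}}{\prod_{j=1}^{i+1}(k-(o-j)x)} .$$
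For $|x|\le1/n_k$, each summand is analytic and at most $e^{Ck}$ times its positive value at $x=1/n_k$. The hypotheses of the lemma follow as in Step 2. ∎

### 4.2. First Two Coefficients

*Proof of Proposition 4.1(b).* Let $B_z$ contain each ridge independently with probability $z$. Then $\sum_k\mathbb E\Lambda_kz^k=\mathbb E\operatorname{nul}(B_z)$. We compute this up to relative order $1/n$, as a formal power series in $c$ and $z$. Möbius inversion over faces writes it as $zM$ plus a sum over connected sets $G$ of faces. Each $G$ has weight $p^{|G|}$ times the Möbius transform at $G$.

A connected set of $e$ faces has at most $d+e$ vertices. If its incidence graph with the ridges contains a cycle, it has at most $d+e-1$. Indeed, going round a cycle of $k$ faces exchanges one vertex at each step, and at most $d-1$ vertices are never exchanged. Equality requires a unique cycle, of the form $\rho\cup\{v_i,v_{i+1}\}$, $i\in\mathbb Z/k$, for a $(d-2)$-simplex $\rho$ and $k\ge3$. We call this a *link cycle*.

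First replace the incidence graph of all faces and ridges by its universal cover. This is a tree in which each ridge lies in $\Delta=n-d$ faces. With one face at a ridge withheld, the probability $\tilde t$ that the ridge is not forced to vanish satisfies
$$\tilde t=z(1-py)^{\Delta-1},\qquad y=(1-\tilde t)^d .$$
The expected nullity per ridge is
$$z(1-py)^\Delta+\Delta py\tilde t-\frac{\Delta p}{d+1}\bigl(1-(1-\tilde t)^{d+1}\bigr).$$
To check this, note that the expression is stationary in $\tilde t$ and equals $z$ at $p=0$. Its $p$-derivative is $-\frac\Delta{d+1}(1-(1-\tilde t)^{d+1})$, which is the rate at which new faces lower the nullity.

Interpret $t,\lambda,\xi,h$ through the equation $t=ze^{-c(1-t)^d}$. By stationarity, the expression equals
$$h+\frac1n\Bigl(-dc\,h'-\frac{t\lambda^2}2\Bigr)+O(n^{-2}). \tag{4.3}$$

To order $1/n$, two corrections remain. We must add the sets $G$ containing one link cycle, and subtract the subtrees of the cover that project onto them. For a cycle of length $k$, these subtrees are obtained by splitting one of its $k$ ridges into two.

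Summing over the attached trees replaces them by independent Poisson hypertrees. Each ridge of the cycle is then free with probability $t$. Each face of the cycle has its other $d-1$ ridges forced to vanish with probability $(1-t)^{d-1}$. In that case it identifies its two cycle ridges, with signs that are consistent around the cycle.

Up to terms involving at most one cycle face, the nullity is the number of components of these identifications that consist of free ridges. Apart from a factor $(1-t)^{(d-1)k}$, the Möbius transform in all $k$ faces is therefore:

- $t^k-kt^k+kt^{k-1}$ for the cycle, from the whole cycle, the arcs with $k$ ridges, and the arcs with $k-1$ ridges;
- $t^{k+1}-2t^k+t^{k-1}$ for the split path, from the intervals missing no end, one end, or both ends.

The first quantity minus $k$ times the second is $t^k(1+k(1-t))$. The number of link cycles of length $k$, multiplied by $p^k/M$, is asymptotic to $dc^k/(2kn)$. The correction to (4.3) is thus
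$$\frac d{2n}\sum_{k\ge3}\Bigl(\frac1k+1-t\Bigr)\xi^k .$$

This identifies the coefficients of each $z^k$ for all $c$, since both sides are entire in $c$. By (2.1), the smallest root $t$ is analytic in $z$ along $[0,1]$, and $\xi<1$ there. So (∗) gives the coefficients $h$ and $h_1$ at $z=1$.

For $c\ge C_0$, the two functions are analytic and $O(e^{-c/2})$ on $|z|\le2$. Their series can be integrated term by term, which gives the statement about the integral. ∎

## 5. Expectation of Lifetime Sum

We now use $c=np$ as time. The notation $\tilde O$ hides a factor $b^C$, with $C$ independent of $\eta$.

Put $\mu(c)=\mathbb EX$. By Proposition 4.1, $\mu/M$ is expandable with leading coefficient $h(c)-1+c/(d+1)$. This vanishes at $c_*$ and has derivative $(1-t)^{d+1}/(d+1)$.

Fix a small interval $I=[c_-,c_+]$ around $c_*$ on which Proposition 3.5(b) holds. On $I$, the derivative $\mu'$ has order $M$, and $\mu$ has a unique zero $c_n=c_*+O(1/n)$. By the implicit function theorem, $c_n$ has an expansion to all orders in $1/n$.

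### 5.1. Critical Window

**Lemma 5.1.** *We have*
$$\int_I\mathbb P(|X|\le x)\,dc=O\Bigl(\frac{x+1}M\Bigr)\qquad(x\ge0), \tag{5.1}$$
$$\int_I\bigl(\mathbb P(X<0)-\mathbf 1\{c<c_n\}\bigr)dc=\tilde O(M^{-1}), \tag{5.2}$$
$$\int_I(\mathbb EX_+-\mu_+)\,dc=\frac{\operatorname{Var}X(c_n)}{2\mu'(c_n)}+\tilde O(M^{-1}). \tag{5.3}$$

*Proof.* Let $D_\sigma$ denote the change caused by adding $\sigma$. The process has generator
$$\mathcal G=\partial_c+(n-c)^{-1}\sum_{\sigma\notin Y}D_\sigma .$$
Put $\iota=\mathcal GX$ and $\iota_1=\mathcal G\iota$, so that $\mathbb E\iota=\mu'$ and $\mathbb E\iota_1=\mu''$.

For good $Y$, Lemma 3.1 gives $D_\sigma X\in\{0,1\}$. It also shows that a second or third difference of $X$ is $O(1)$, and vanishes unless its faces are linked through clusters. Hence $D_\sigma\iota=O(b)$ and $D_\sigma\iota_1=O(b^2)$.

We use the following inequality from [4]. If $\Psi$ is a function of independent variables and $q\ge2$, then
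$$\|\Psi-\mathbb E\Psi\|_q\le C_q\|V^{1/2}\|_q ,$$
where $V$ is the sum of the conditional mean square changes on resampling one variable. With probability $1-O(n^{-K})$ for every $K$, it gives
$$|X-\mu|\le b\sqrt M,\qquad \iota=\mu'+\tilde O(\sqrt M),\qquad \iota_1=\mu''+\tilde O(\sqrt M). \tag{5.4}$$
We ignore the exceptional events, and replace $\iota$ by $\max(\iota,1)$ in denominators.

For integer $x$, Dynkin's formula for $X$ truncated to $[-x,x+1]$ gives (5.1).

Put $w=b^2/\sqrt M$. By (5.4), $X$ has the sign of $\mu$ when $|c-c_n|\ge w$. In the remaining window, $X=\tilde O(\sqrt M)$. Define
$$\Psi_1=\frac X\iota,\qquad \Psi_2=\frac{X(X-1)}{2\iota}+\frac{\mu''(c_n)}{6\mu'(c_n)^3}X^3 .$$
In the window, $\mathcal G(1/\iota)=-\iota_1/\iota^2+\tilde O(M^{-2})$. Therefore
$$\mathcal G\Psi_1=1+\tilde O(M^{-1/2}),\qquad \mathcal G\Psi_2=X+\tilde O(M^{-1/2}).$$
In the second formula, the terms $\pm\mu''X^2/(2\mu'^2)$ from the two summands cancel.

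Both functions vanish at $X=0$, and $X$ makes unit upward jumps. Hence $\mathcal G(\Psi_i\mathbf 1\{X<0\})=\mathbf 1\{X<0\}\mathcal G\Psi_i$. Apply Dynkin's formula to $\Psi_i\mathbf 1\{X<0\}$ on $[c_n-w,c_n+w]$ and to $\Psi_i$ on $[c_n-w,c_n]$, and subtract. Up to $\tilde O(M^{-1})$, the left side of (5.2) is then $-\mathbb E\Psi_1(c_n)$, and that of (5.3) is $\mathbb E\Psi_2(c_n)$.

At $c_n$ we have $\mathbb EX=0$. Expanding $1/\iota$ gives $\mathbb E\Psi_1=\tilde O(M^{-1})$ and
$$\mathbb E\Psi_2=\frac{\mathbb EX^2}{2\mu'}-\frac{\mathbb E[X^2(\iota-\mu')]}{2\mu'^2}+\frac{\mu''\,\mathbb EX^3}{6\mu'^3}+\tilde O(M^{-1}).$$
By Proposition 4.1, the third central moment of $X$ and its derivative are $O(M)$. At $c_n$ this derivative equals
$$3\mathbb E[X^2(\iota-\mu')]+3\mathbb E[X(\iota-\mu')]+\mu'$$
up to a negligible term. So $\mathbb E[X^2(\iota-\mu')]=\tilde O(M)$, and (5.3) follows. ∎

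### 5.2. Proof of Theorem 1.1

We first isolate the small $d$-cycles. Take $m_0$ from Lemma 2.4(a) with $K=4d$. Let $\hat\beta(G)$ be the Möbius transform of $\beta_d$ over sets of faces, which vanishes unless $G$ is a core. Put
$$Z=\sum_{G\subset Y,\ |G|\le m_0}\hat\beta(G).$$
A union of cores has at least as many faces as vertices. Hence $\mathbb EZ$ is a polynomial in $c$ and $1/n$, and $\mathbb EZ^2=O(1)$.

On the event of Lemma 2.4(a), the union of the cores of size at most $m_0$ has components of size at most $m_0$, and $Z$ is its $d$-th Betti number. Thus $0\le Z\le\beta_d$, with $Z=\beta_d$ when there is no large circuit. The complementary event contributes $O(M^{-1})$ to all expectations below.

Proposition 3.5(b) and the unit jumps of $X$ hold w.o.p. at all times in $I$ simultaneously. Indeed, the rate of entering any set of complexes is at most a power of $n$ times its probability at that time.

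By (5.4), $X$ first reaches $b^4$ at a time $T\in I$. From then on $\beta_d=X$, and before then $\beta_d\le b^4$. If $X\le-b^5$, or if $c\le c_-$, at least $b^5$ faces still arrive before $T$. Lemma 2.4(b) then rules out a large circuit. Consequently $\beta_d=Z$ for $c\le c_-$, and on $I$,
$$\bigl|\beta_d-X_+-Z\mathbf 1\{X<0\}\bigr|\le b^4\,\mathbf 1\{|X|\le b^5\}.$$
By (5.1), the integrated expectation of this error is $\tilde O(M^{-1})$.

Conditioning on $G\subset Y$ amounts to adding $G$, which raises $X$ by at most $m_0$. So (5.1) lets us replace $\mathbb E[Z\mathbf 1\{X<0\}]$ by $\mathbb EZ\cdot\mathbb P(X<0)$ under the integral, with error $O(M^{-1})$. Since $\mathbb EZ$ varies by $O(w)$ in the window, (5.2) gives
$$\int_I\mathbb E[Z\mathbf 1\{X<0\}]\,dc=\int_{c_-}^{c_n}\mathbb EZ\,dc+\tilde O(M^{-1}).$$

For $c\le c_+$, use $\beta_{d-1}=\binom{n-1}d-|Y|+\beta_d$, together with (2.2) and (5.3). For $c_+\le c\le C_0$, Proposition 3.5(a) gives $\beta_{d-1}=\Lambda$ w.o.p. We obtain
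$$\begin{aligned}n\,\mathbb E[L_{d-1}]={}&\int_0^{c_n}\Bigl(M\Bigl(1-\frac dn\Bigr)\Bigl(1-\frac c{d+1}\Bigr)+\mathbb EZ\Bigr)dc+\int_{c_n}^{C_0}\mathbb E\Lambda\,dc\\&+\int_{C_0}^n\mathbb E\beta_{d-1}\,dc+\frac{\operatorname{Var}X(c_n)}{2\mu'(c_n)}+\tilde O(M^{-1}).\end{aligned} \tag{5.5}$$
By Proposition 4.1, each explicit term is $M$ times a sequence with an expansion to all orders in $1/n$. Dividing by $n$ gives the expansion in the theorem, with error $O(n^{-d-1+C\eta})$. Its coefficients do not depend on $\eta$, by uniqueness of asymptotic expansions, and $\eta$ is arbitrarily small.

It remains to identify $a_0$ and $a_1$. The terms containing $Z$ and the variance in (5.5) are $O(1)=O(M/n^2)$. Since $h(c_*)=1-c_*/(d+1)$, replacing $c_n$ by $c_*$ also costs $O(M/n^2)$. Hence
$$\frac nM\,\mathbb E[L_{d-1}]=J_0+\frac{J_1}n+O(n^{-2}),$$
where
$$J_0=c_*-\frac{c_*^2}{2(d+1)}+\int_{c_*}^\infty h\,dc,\qquad J_1=-d\Bigl(c_*-\frac{c_*^2}{2(d+1)}\Bigr)+\int_{c_*}^\infty h_1\,dc .$$
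Integration by parts gives $J_1=d(J_0-c_*)+\frac12\int_{c_*}^\infty\Xi\,dc$. Finally, $M=\frac{n^d}{d!}\bigl(1-\binom d2n^{-1}+O(n^{-2})\bigr)$. Thus $d!\,a_0=J_0$ and $d!\,a_1=J_1-\binom d2J_0$, as stated. ∎

## 6. Concluding Remarks

### 6.1. Expansion to All Orders

We have not proved that $\mathbb E[L_{d-1}]$ has an expansion to all orders. The explicit terms of (5.5) do have one. However, our description of the homology leaves undecided about $n^\varepsilon$ steps of the process near the time when $X$ crosses zero, and each step lasts a time of order $n^{-d-1}$. To obtain a term of that order by this route, one would need the distribution of the rank of the boundary matrix during those steps. Our argument treats all fields alike and does not give it.

### 6.2. Graph Case

The proof does not apply to $d=1$, where (2.1) fails at the threshold. The formula for $a_1$ can nevertheless be tested there. Put $d=1$ and $c_*=1$, and add the contribution
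$$\int_0^1\sum_{k\ge3}\frac{c^k}{2k}\,dc=\frac16$$
of the subcritical cycles, which affects $a_1$ only when $d=1$. Numerical integration gives $0.0385$, in agreement with $c_1$ in (1.1).
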